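# Critical Coupling of a Complex-Mass Linear Amplifier Driven by the Square of a Gaussian Field: A Short Proof and an Exceptional Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the solution to $\partial_t\mathcal E-\frac{i}{2m}\Delta\mathcal E=\lambda|S|^2\mathcal E$ are studied for a Gaussian field $S$ with finitely many modes. Mounaix, Collet and Lebowitz stated a formula for the coupling at which they diverge, for every $m\neq0$ with $\operatorname{Im}m\ge0$. We give a short proof based on one contour integral. It covers every imaginary mass, all but countably many masses with $\operatorname{Im}m>0$, and almost every real mass. Exceptions cannot be avoided: a separate construction shows that the statement for every $m$ is false.

## I. Introduction

This paper concerns the amplifier equation
$$
\partial_t\mathcal E-\frac{i}{2m}\Delta\mathcal E=\lambda|S(x,t)|^2\mathcal E,\qquad \mathcal E(x,0)=1, \tag{1}
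$$
where $\lambda>0$ and $S$ is a centered complex Gaussian field. For real $m$, Rose and DuBois [1] used it to model the backscattering of a smoothed laser beam, and argued that the mean intensity diverges at a finite coupling. Asselah, Dai Pra, Lebowitz and Mounaix [2] proved for imaginary $m$ that the Laplacian cannot raise the critical coupling, and conjectured the same for real $m$. Some one-dimensional cases were settled in [3].

The closest work is that of Mounaix, Collet and Lebowitz [4]. In the notation of Section II, its main proposition reads
$$
\lambda_q(x,t)=(q\mu_{x,t})^{-1}\le\overline\lambda_q(x,t) \tag{2}
$$
for all $m\ne0$ with $\operatorname{Im}m\ge0$. The proof writes $\mathcal E$ as the transform of a compactly supported distribution, locates its support, and deduces growth rates from the Paley–Wiener theorem. The passage from growth rates to moments was corrected in [5].

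A second step needs correction. Lemma B2 of [4] infers, from analyticity in $m$, that the support moves continuously with $m$; the same inference is made in [6]. The family $\delta_0+(m-m_0)\delta_1$ shows that it is invalid. In fact the conclusion fails too: we construct an admissible field and a mass for which $\lambda_q>\overline\lambda_q=(q\mu_{x,t})^{-1}$. **Thus (2) cannot be proved for every mass. We prove it outside a small set of masses, with no additional assumption on the field, the dimension, $x$, $t$ or $q$.**

The proof has three ingredients:

(i) an energy bound on the solution for complex coupling;

(ii) an integral $J$ over imaginary couplings, which vanishes if the moment is finite;

(iii) the positivity of $J$ for imaginary $m$, which leaves this analytic function of $m$ few zeros.

The energy bound and the idea of continuing from imaginary mass come from [4]. Polar coordinates and the Phragmén–Lindelöf theorem in two quadrants are used in [5]. The simplification is that $J$ links moments directly to Brownian motion. No distribution, support, exact growth rate or subharmonic estimate is needed.

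Section II describes the model. Sections III–V contain the whole proof of (2). The appendices serve only to construct the counterexample.

## II. Model and definitions

The hypotheses are those of [4]. Space is a torus $\Lambda$ of dimension $d\le3$, and
$$
S(y,\tau)=\sum_{n=1}^Ms_n\Phi_n(y,\tau),
$$
where $s\in\mathbb C^M$ has density $\pi^{-M}e^{-\|s\|^2}$. On bounded time intervals, the $\Phi_n$ have uniformly bounded second space derivatives and are piecewise continuous in time at each point. Their normalization only rescales $\lambda$. We put $D=i/2m$, so that $\operatorname{Re}D\ge0$.

Fix $x\in\Lambda$, $t>0$ and $q\ge1$. The critical couplings with and without the Laplacian are
$$
\lambda_q=\inf\{\lambda>0:\langle|\mathcal E(x,t)|^q\rangle=\infty\},\qquad
\overline\lambda_q=\inf\{\lambda>0:\langle e^{q\lambda\int_0^t|S(x,\tau)|^2d\tau}\rangle=\infty\}.
$$

Let $B(x,t)$ be the set of continuous paths on $[0,t]$ ending at $x$. For such a path and a unit vector $\hat s\in\mathbb C^M$, set
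$$
U(y,\tau)=\Big|\sum_n\hat s_n\Phi_n(y,\tau)\Big|^2,\qquad X[x(\cdot);\hat s]=\int_0^tU(x(\tau),\tau)\,d\tau,
$$
$$
\mu_1[x(\cdot)]=\max_{\hat s}X[x(\cdot);\hat s],\qquad \mu=\mu_{x,t}=\sup_{x(\cdot)\in B(x,t)}\mu_1[x(\cdot)].
$$
If $A:\mathbb C^M\to L^2(0,t)$ sends $s$ to $S(x(\cdot),\cdot)$, then $\mu_1=\|A^*A\|=\|AA^*\|$. So $\mu_1$ is the largest eigenvalue of the covariance operator of $S$ along the path, which is its definition in [4].

Finally, for $z\in\mathbb C$ let $F(z)=F(z;m,\hat s)$ be the value at $(x,t)$ of the solution to
$$
\partial_\tau f=D\Delta f+zUf,\qquad f(\cdot,0)=1 .
$$
Then $\mathcal E(x,t)=F(\lambda\|s\|^2;m,s/\|s\|)$.

## III. Controlling the growth of $F$

**Lemma 1.** *$F$ is continuous in $(z,m,\hat s)$, entire in $z$, and holomorphic in $m$ for $\operatorname{Im}m>0$. There is a constant $C$, independent of $m$ and $\hat s$, such that*
$$
|F(z)|\le C|1+z|^2e^{\mu\operatorname{Re}z}\qquad(\operatorname{Re}z\ge0). \tag{3}
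$$

*Proof.* On the Sobolev space $H^2(\Lambda)$, multiplication by $U$ is uniformly bounded. The operators $e^{\tau D\Delta}$ are contractions, strongly continuous in $D$ and holomorphic for $\operatorname{Re}D>0$. The $n$th term of the Dyson series for $f$ therefore has norm at most $C(C|z|)^n/n!$. Since $H^2\subset C^0$ for $d\le3$, the first assertion follows. (This use of the Dyson series is credited to K. Yajima in [4].)

Let $h(\tau)=\max_yU(y,\tau)$ and $g=f\exp(-z\int_0^\tau h)$. Then
$$
\partial_\tau g=D\Delta g+z(U-h)g,
$$
and for $\operatorname{Re}z\ge0$ this evolution contracts $L^2$. The space derivatives $g_i$ and $g_{ij}$ solve the same equation with zero data and with sources $zU_ig$ and $z(U_{ij}g+U_ig_j+U_jg_i)$. Duhamel's formula gives $\|g(t)\|_{H^2}\le C(1+|z|)^2$.

It remains to check that $\int_0^th\le\mu$. Maximizing $U(\cdot,\tau)$ over a finite $\varepsilon$-net gives a measurable path $y(\tau)$ with finitely many values and $U(y(\tau),\tau)\ge h(\tau)-C\varepsilon$. This path is an $L^1$ limit of paths in $B(x,t)$, and $U$ is uniformly Lipschitz in space. Hence $\int_0^th\le\mu+Ct\varepsilon$ for every $\varepsilon>0$. ∎

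## IV. An integral over imaginary couplings

For $p>0$ define
$$
J_p(m,\hat s)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{F(z;m,\hat s)\,e^{-pz}}{(1+z)^5}\,dz .
$$
By Lemma 1, $J_p$ is bounded, continuous, and holomorphic in $m$ for $\operatorname{Im}m>0$.

**Lemma 2.**

*(i) If $\int_0^\infty|F(z)|e^{-pz}dz<\infty$, then $J_p(m,\hat s)=0$.*

*(ii) If $m$ is imaginary and $X[x(\cdot);\hat s]>p$ for some path in $B(x,t)$, then $J_p(m,\hat s)>0$.*

*Proof.* (i) For $\operatorname{Re}z\ge0$ put
$$
P(z)=\int_0^zF(w)e^{-pw}(1+w)^{-4}dw .
$$
By hypothesis, $P$ is bounded on the positive axis. By (3), it is bounded on the imaginary axis and is $O(e^{\mu|z|})$. The Phragmén–Lindelöf theorem says that a function of exponential type in a quadrant, bounded on the two sides, is bounded. So $P$ is bounded in the right half-plane. Integrating by parts and closing the contour to the right,
$$
J_p=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{P(z)}{(1+z)^2}\,dz=0 .
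$$

(ii) Here $D>0$. The Feynman–Kac formula gives $F(z)=\mathbb E\,e^{zX}$, where $X$ is evaluated on the Brownian path $x(\tau)=x+\sqrt{2D}\,B_{t-\tau}$. By Fubini's theorem and the residue at $z=-1$,
$$
J_p=\tfrac1{24}\,\mathbb E\big[(X-p)_+^4\,e^{-(X-p)}\big].
$$
The set $\{X>p\}$ is nonempty and open in the uniform topology, so it has positive Wiener measure. ∎

## V. Determination of $\lambda_q$ and comparison with $\overline\lambda_q$

**Proposition 1.** *Fix the field, $x$ and $t$. There is a set $\mathcal N$ of masses which contains no imaginary mass, is at most countable in $\{\operatorname{Im}m>0\}$, and meets $\mathbb R$ in a set of length zero, such that for all $q\ge1$:*

*(i) for every $m$, $\langle|\mathcal E(x,t)|^q\rangle<\infty$ if $q\lambda\mu<1$;*

*(ii) for every $m\notin\mathcal N$, $\langle|\mathcal E(x,t)|^q\rangle=\infty$ if $q\lambda\mu>1$.*

*Moreover $(q\mu)^{-1}\le\overline\lambda_q$. Hence (2) holds for every $m\notin\mathcal N$.*

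*Proof.* In polar coordinates, with $d\hat s$ the uniform probability on the sphere,
$$
\langle|\mathcal E(x,t)|^q\rangle=\int d\hat s\int_0^\infty|F(\lambda r;m,\hat s)|^q\,\frac{r^{M-1}e^{-r}}{(M-1)!}\,dr. \tag{4}
$$
Thus (i) follows from (3).

For each rational $p\in(0,\mu)$, choose $\hat s_p$ such that $X[x(\cdot);\hat s_p]>p$ for some path. Define
$$
\mathcal N=\bigcup_p\{m:J_p(m,\hat s_p)=0\}.
$$
By Lemma 2(ii), $\mathcal N$ contains no imaginary mass. A bounded holomorphic function on a half-plane which is not identically zero has isolated zeros, and its boundary values are nonzero almost everywhere [7, Ch. 17]. This gives the other two properties of $\mathcal N$.

Suppose that $q\lambda\mu>1$ and that (4) is finite. Take a rational $p$ with $(q\lambda)^{-1}<p<\mu$. For almost every $\hat s$, the function $F(z)e^{-z/q\lambda}$ lies in $L^q(0,\infty)$. By Hölder's inequality $F(z)e^{-pz}$ is then integrable, and Lemma 2(i) gives $J_p(m,\hat s)=0$. By continuity this holds for every $\hat s$, so $m\in\mathcal N$. This proves (ii).

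Finally, let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $A^*A$ for the constant path. The average defining $\overline\lambda_q$ equals $\prod_n(1-q\lambda\mu_n)^{-1}$ if $q\lambda\mu_1<1$, and is infinite otherwise. So $\overline\lambda_q=(q\mu_1)^{-1}\ge(q\mu)^{-1}$. ∎

The set $\mathcal N$ cannot be dropped.

**Proposition 2.** *Let $m=\pi+i\ln3$. On a three-dimensional torus there are an admissible field with $M=1$, a point $x$ and a time $t$ such that $\lambda_q>\overline\lambda_q=(q\mu)^{-1}$ for all $q\ge1$.*

*Proof.* Lemma B1 below provides a bounded potential $V\ge0$ and a point $x^0$ with $V(x^0,\cdot)=0$. Take $x=x^0$ and $\Phi_1=(C_0-V)^{1/2}$, where $C_0>\sup V$. The constant path maximizes $X$, so $\mu=C_0t$ and $\overline\lambda_q=(q\mu)^{-1}$. Lemma B1 gives $|F(z)|\le Ce^{(\mu-c)z}$ for $z\ge0$, with $0<c<\mu$. By (4), $\lambda_q\ge[q(\mu-c)]^{-1}$. ∎

## VI. Summary and perspectives

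If a moment is finite at some coupling above $(q\mu)^{-1}$, then $m$ is a zero of one of countably many bounded analytic functions, each positive on the imaginary axis. This yields the formula of [4] outside $\mathcal N$. At an exceptional mass, interference can cancel the contribution of all the most amplified paths at one point of space-time.

Our example has $d=3$ and $\operatorname{Im}m>0$. We do not know whether (2) can fail for a real mass, for $d\le2$, or for the plane-wave fields used in optics. In particular, for a given field and a given $(x,t)$, the conjecture of [2] is established here for almost every real mass, but not for each prescribed one.

## Appendix A: On the matching of solutions across a barrier

The appendices have their own notation. In both, $m=\pi+i\ln3$, so that
$$
\operatorname{Re}D>0,\qquad -1/4D=im/2,\qquad e^{im}=-1/3 .
$$
We consider
$$
\partial_\tau f=D\Delta f-zVf,\qquad V\ge0,\quad \operatorname{Re}z>0, \tag{A1}
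$$
with $Z=|z|^{1/2}$ large. Unmarked norms, and $O(\cdot)$ terms depending on $x$, refer to $L^2$. The evolution (A1) is a contraction. If a source $\Sigma$ is added, the energy identity gives, on time intervals of length at most one,
$$
\sup_\tau\|f(\tau)\|\le C\big(\|f(0)\|+\|\Sigma\|_{L^2_\tau H^{-1}_x}\big), \tag{A2}
$$
with $C$ independent of $z$ and $V$. The next lemma is an estimate of Agmon type [8].

**Lemma A1.** *Cover the torus by open sets $O_1,O_2$, each defined by restricting $x_1$ to finitely many intervals. Let $\chi(x_1)$ and $1-\chi(x_1)$ be a smooth partition of unity subordinate to them. Suppose that on $O=O_1\cap O_2$ one has $V=v(x_1)$, with $v$ smooth and $v'\ne0$.*

*Let $f$ solve (A1) for $0\le\tau\le T\le1$. Let $f_i$ solve it in $O_i$ with the same initial values, and assume $\|f_i(\tau)\|_{L^2(O)}\le N$. Then*
$$
\|f-\chi f_1-(1-\chi)f_2\|\le CNe^{-cZ},
$$
*where $c,C>0$ depend only on $O$, $\chi$ and $v$.*

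*Proof.* Put $h=f_1-f_2$. The function to be estimated has zero data and source $D(2\chi'\partial_1h+\chi''h)$. By (A2), it suffices to bound $h$ in $L^2(\operatorname{supp}\chi'\times[0,T])$.

Continue $h$ beyond time $T$ by solving in $O$ with Dirichlet conditions. Its Laplace transform $\tilde h$ at $1+i\eta$ satisfies $D\Delta\tilde h=Q\tilde h$, where $Q=1+i\eta+zv$. For real $\varphi(x_1)$ with compact support in $O$,
$$
D\|\varphi\nabla\tilde h\|^2+\int Q\varphi^2|\tilde h|^2=-2D\int\varphi\varphi'\,\overline{\tilde h}\,\partial_1\tilde h .
$$
The real part gives $\|\varphi\nabla\tilde h\|\le C\|\varphi'\tilde h\|$. Consequently
$$
\Big|\int Q\varphi^2|\tilde h|^2\Big|\le C\|\varphi'\tilde h\|^2. \tag{A3}
$$

In each component of $O$, fix a compact interval on either side of $\operatorname{supp}\chi'$. On each of them $\max|Q|\ge cZ^2$ and $|Q'|\le CZ^2$. So each contains a subinterval, of length bounded below independently of $z$ and $\eta$, on which $|Q-Q_0|\le|Q_0|/2$ for a constant $|Q_0|\ge cZ^2$.

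For $\varphi$ supported in such a subinterval, (A3) gives $Z\|\varphi\tilde h\|\le C\|\varphi'\tilde h\|$. The norm of $\tilde h$ is therefore halved each time the subinterval is shortened at both ends by a suitable multiple of $1/Z$. On its middle half, the norm is at most $Ce^{-cZ}\|\tilde h\|_{L^2(O)}$.

Now apply (A3) with $\varphi=1$ on $\operatorname{supp}\chi'$ and $\varphi'$ supported in these middle halves. Since $\operatorname{Re}Q\ge1$, the same bound holds on $\operatorname{supp}\chi'$. Plancherel's theorem in $\eta$ finishes the proof. ∎

## Appendix B: Construction of the exceptional field

Let $\Lambda=(\mathbb R/2\mathbb Z)\times(\mathbb R/4\mathbb Z)^2$, write $x=(x_1,x')$, and put $x^0=(0,1,1)$.

**Lemma B1.** *There are $t>0$ and $V\ge0$, bounded in $C^2(\Lambda)$ and piecewise continuous in time, with $V(x^0,\cdot)=0$, such that the solution of (A1) with initial value $1$ satisfies $|f(x^0,t)|\le Ce^{-cz}$ for real $z\ge0$, with $c>0$.*

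The potential acts in four consecutive stages. The first creates four Gaussian packets, and the second gives them weights that sum to zero. The third contains small bumps, tuned to cancel what remains. In the fourth, $V=0$. We fix the length of the fourth stage so large that the free kernel $K(x)=K_1(x_1)K'(x')$ from $x$ to $x^0$ is nearly constant, and so has no zeros. Time is counted from the start of each stage.

Put $\omega=\sqrt{z/D}$ and $\Omega=D\omega$. Both have real part at least $cZ$. Let $\gamma(y)$ be $e^{-\omega y^2/2}$ times a fixed even cutoff, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac13,\frac13)$.

The sign $\equiv$ means equality up to a term which is $O(e^{-cz})$ for *real* $z\to+\infty$. By contractivity, such terms can be discarded for good. The other error terms are estimated for *complex* $z$. Each is an explicit difference of holomorphic functions of $z$, and so is holomorphic.

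### 1. Four packets of total weight zero

The first stage lasts $20\theta$, with $\theta$ small, and has $V=v(x_1)+v(x_2)+v(x_3)$. Here $v$ is smooth and $2$-periodic. It equals $y^2$ for $|y|\le\frac13$, equals $4(y-1)^2$ for $|y-1|\le\frac13$, and is at least $\frac19$ elsewhere. The solution is a product of three one-dimensional solutions.

On the line, the solution with potential $\beta^2y^2$ and initial value $1$ is
$$
g_\beta=(\cosh2\beta\Omega\tau)^{-1/2}e^{-Ay^2/2},\qquad A=\beta\omega\tanh2\beta\Omega\tau .
$$
It is uniformly bounded. Indeed, the hyperbolic cosine stays away from zero, and the equation $\dot A=2\beta^2z-2DA^2$ preserves $\operatorname{Re}A\ge0$.

Apply Lemma A1 with $O_1=\{\operatorname{dist}(y,\mathbb Z)<\frac13\}$ and $O_2=\{\operatorname{dist}(y,\mathbb Z)>\frac14\}$. For $f_1$ take $g_1(y)$ near $0$ and $g_2(y-1)$ near $1$. For $f_2$ take the solution with potential $\max(v,\frac1{16})$. At time $20\theta$ we have $f_2\equiv0$ and $g_2=O(|e^{-40\theta\Omega}|)$. For small $\theta$, the matching error obeys this last bound too. So the one-dimensional solution is
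$$
\equiv\sqrt2\,e^{-20\theta\Omega}\big[\gamma+O(|e^{-20\theta\Omega}|)\big]. \tag{B1}
$$

The product has four packets, centered at the points $p\in\{0\}\times\{0,2\}^2$. Set $n_p=1$ for $p=0$ and $n_p=2$ for the other three.

The second stage lasts $5\theta$. Let $\xi_p$ start at $0$, move with velocity $\theta^{-1/2}$ for a time $n_p\theta$, return at the same speed, and then rest. For small $\theta$, $|\xi_p|\le\frac1{10}$. Put $y=x-p-(0,\xi_p,0)$. Take $V=|y|^2$ on the cube of half-side $\frac13$ about $p$, and cut it off to vanish outside the four cubes of half-side $\frac12$.

Substitution shows that the potential $|y|^2$ has the exact solution
$$
\exp\Big(-3\Omega\tau-\frac\omega2|y|^2-\frac{wy_2}{2D}+B\Big),\qquad
\dot w=2\Omega(\dot\xi_p-w),\quad \dot B=\frac{(w-\dot\xi_p)^2-\dot\xi_p^2}{4D},
$$
with $w(0)=B(0)=0$. Both $w$ and $B$ are bounded uniformly in $z$. Cutting this solution off like $\gamma$ costs $O(e^{-cZ})$ by (A2), with $c$ independent of $\theta$.

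The velocity has three jumps, at least $\theta$ apart and at least $\theta$ before the end of the stage. Their squares sum to $6/\theta$. After each jump, $w-\dot\xi_p$ decays like $e^{-2\Omega\tau}$. Also $\int\dot\xi_p^2=2n_p$. Hence, at the end of the stage,
$$
w=O(e^{-c\theta Z}),\qquad B=imn_p+\frac{3}{8D\theta\Omega}+O(e^{-c\theta Z}).
$$
The packets have decayed by $e^{-15\theta\Omega}$, so the relative error from (B1) is now $O(|e^{-5\theta\Omega}|)$. Fixing $\theta$ small, we obtain
$$
f\equiv k(z)\big[\gamma(x_1)b_0(x')+O(e^{-c_1Z})\big],\qquad
b_0=\frac{\omega}{2\pi}\sum_p(-3)^{-n_p}\gamma(x_2-p_2)\gamma(x_3-p_3), \tag{B2}
$$
with $c_1>0$ and $k$ bounded.

The weights sum to $-\frac13+\frac39=0$, and the four centers are symmetric about $x'=(1,1)$. Therefore the free evolution of $b_0$ vanishes at $(1,1)$ at all times.

### 2. Reduction to a Laplace transform

Choose $0<\varrho\le\frac18$ so small that $\Gamma:=|e^{-\omega\varrho^2/2}|\ge e^{-c_1Z/2}$. Let $0<\delta\le\varrho/4$, to be fixed below, and put $a=\varrho^2/4$ and $x_*=\varrho+\delta$. Let $v_1$ be smooth, even and $2$-periodic, with
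$$
v_1=y^2\ \ (|y|\le\varrho),\qquad a\le v_1\le1\ \ (\varrho\le|y|\le x_*),\qquad v_1=a\ \ (x_*\le|y|\le1).
$$
Put $\tilde v=\max(v_1,a)$.

The third stage lasts $\delta$ and has
$$
V=v_1(x_1)+W(x,u),\qquad u=\delta-\tau .
$$
Here $0\le W\le1$, and $W$ is supported in $x_*\le x_1\le\frac12$, $0\le u\le\varepsilon\le\delta/2$. The estimates of this subsection are uniform in such $W$. In all four stages $V(x^0,\cdot)=0$.

From now on we use the variables
$$
\zeta=az-\Omega,\qquad\nu=\sqrt{\zeta/D},
$$
in a half-plane $\operatorname{Re}\zeta>\sigma$ with $\sigma$ large. Explicitly,
$$
z=D\omega^2,\qquad \omega=\frac{1+\sqrt{1+4a\nu^2}}{2a}=\frac{\nu}{\sqrt a}+O(1).
$$
Thus $\operatorname{Re}z>0$, $|\zeta|\asymp Z^2$ and $\operatorname{Re}\nu\ge cZ$. Every large real $z$ is obtained in this way, with $\operatorname{Re}\zeta\ge az/2$.

*The evolution in $x_1$.* Let $L=-D\partial_1^2+zv_1$ and $\tilde L=-D\partial_1^2+z\tilde v$. The function $\Sigma=(L-\Omega)\gamma$ vanishes for $|x_1|\le\varrho$ and is $O(Z^2\Gamma)$. The operator
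$$
\tilde L-\Omega=-D\partial_1^2+z(\tilde v-a)+\zeta
$$
is uniformly coercive on $H^1$. So $h=(\tilde L-\Omega)^{-1}\Sigma$ satisfies $\|h\|_\infty\le CZ^2\Gamma$. Put $\psi=\gamma-h$.

Apply Lemma A1 with $O_1=\{|x_1|<3\varrho/4\}$, $O_2=\{|x_1|>\varrho/2\}$ and $f_1=0$. It gives
$$
e^{-\tau L}\Sigma=e^{-\tau\tilde L}\Sigma+O(Z^2\Gamma e^{-c_2Z})\quad\text{outside }O_1,
$$
where $c_2>0$ does not depend on $\delta$. Insert this in Duhamel's formula
$$
e^{-\tau L}\gamma=e^{-\Omega\tau}\gamma-\int_0^\tau e^{-\Omega(\tau-\tau')}e^{-\tau'L}\Sigma\,d\tau'.
$$
Outside $O_1$ we get
$$
e^{-\tau L}\gamma=e^{-\Omega\tau}\psi+e^{-\tau\tilde L}h+O(Z^2\Gamma e^{-c_2Z}). \tag{B3}
$$
Since $\tilde v\ge a$, the middle term is $\equiv0$ uniformly for $\tau\ge\delta/2$.

On $O_2$ we have $D\psi''=(zv_1-\Omega)\psi$, and $\psi$ is even about $x_1=1$. Hence, for $x_*\le x_1\le\frac12$,
$$
\psi(x_1)=\psi(x_*)\frac{\cosh\nu(1-x_1)}{\cosh\nu(1-x_*)}=\psi(x_*)\big[e^{-\nu(x_1-x_*)}+O(e^{-cZ})\big]. \tag{B4}
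$$
In particular $|\psi'(x_*)|\le CZ|\psi(x_*)|$. At $x_1=\varrho-\delta$, $|\gamma|$ exceeds $\Gamma$ by a factor exponential in $Z$, so $|\psi|\ge\Gamma$ there. Gronwall's inequality for $(\psi,\psi'/Z)$ on $[\varrho-\delta,x_*]$ now gives the first of the bounds
$$
c\,\Gamma e^{-C_*\delta Z}\le|\psi(x_*)|\le CZ^2\Gamma, \tag{B5}
$$
with $C_*$ independent of $\delta$. The second follows from the bound on $h$.

*The value at $x^0$.* Let $b(x',u)$ be the free evolution of $b_0$ over the time $\delta-u$. Let $G$ and $\phi$ solve
$$
\partial_uG=D\Delta G-z(v_1+W)G,\qquad \partial_u\phi=D\Delta\phi-z(\tilde v-a+W)\phi,
$$
both with initial value $K$. Lemma A1, with $f_1=G$, gives $G=e^{-azu}\phi+O(e^{-c_2Z})$ outside $O_1$.

By duality, $f(x^0,t)$ is the integral of $G(\cdot,\delta)$ against the state (B2). Apply Duhamel's formula to the perturbation $W$. The term without $W$ vanishes, because the free evolution of $b_0$ vanishes at $(1,1)$. This leaves
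$$
f(x^0,t)\equiv k\Big[-z\int_0^\varepsilon\!\!\int_\Lambda W\,G\,b\;e^{-(\delta-u)L}\gamma\;dx\,du+O(e^{-c_1Z})\Big].
$$
Substituting (B3), (B4) and the expression for $G$, we obtain
$$
f(x^0,t)\equiv-kze^{-\Omega\delta}\psi(x_*)\,[R_0+I(W)], \tag{B6}
$$
$$
I(W)=\int_0^\varepsilon e^{-\zeta u}\int_\Lambda W\phi\,b\,e^{-\nu(x_1-x_*)}\,dx\,du .
$$
The remainder $R_0$ is holomorphic in $\zeta$. For each $\zeta$ it is continuous in $W$ for the uniform norm. By (B5),
$$
|R_0|\le Ce^{C'\delta Z}\big(e^{-c_1Z/2}+Z^2e^{-c_2Z}\big)+Ce^{-cZ},
$$
with $C'$ independent of $\delta$. For small $\delta$ this gives $|R_0|\le Ce^{-c_3Z}$ with $c_3>0$.

The prefactor in (B6) is polynomially bounded. It therefore suffices to find $W$ such that
$$
R_0+I(W)=O(e^{-\varepsilon\operatorname{Re}\zeta})\qquad(\operatorname{Re}\zeta\ge\sigma+1). \tag{B7}
$$

*Four phases.* The function $b_0$ is bounded in $L^1$ and tends to a combination of point masses as $Z\to\infty$. So $b$ has uniformly bounded derivatives for $u\le\delta/2$, and $b(\cdot,0)$ tends uniformly to a limit $b_\infty$, a combination of free kernels at time $\delta$. As $\delta\to0$,
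$$
4\pi D\delta\;b_\infty(\sqrt\delta\,y,0)\longrightarrow-\tfrac13e^{imy^2/2}
$$
uniformly for $0\le y\le3$. The argument of this limit increases by more than $2\pi$, while $K'(\sqrt\delta\,y,0)\to K'(0)\ne0$.

We can thus fix a small $\delta$ and four points $x'_\alpha$, $\alpha=0,1,2,3$, at which $K'b_\infty$ is a positive multiple of $i^\alpha$.

### 3. The bumps

Each generation of bumps will cancel the error left by the preceding one. It lies slightly closer to $x_*$, and the resulting exponential gain absorbs powers of $\zeta$. This device is borrowed from iterations of Kolmogorov–Nash–Moser type.

Fix $0<\ell\le\frac1{10}$ so small that $|e^{2\ell\nu}R_0|\le Ce^{-cZ}$. For $j\ge1$ put
$$
d_j=\ell(1+2^{-j}),\qquad y_{j\alpha}=(x_*+d_j,x'_\alpha),\qquad \beta_{j\alpha}=K(y_{j\alpha})\,b_\infty(x'_\alpha),\qquad r_{j+1}=r_j^{33/32}.
$$
The $|\beta_{j\alpha}|$ are bounded above and below. As $r_1\to0$ we have $\sum_j16^jr_j^{1/4}\to0$, so we may assume $2r_j\le\ell2^{-j-3}$.

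We shall take $r_1$ small, then $\sigma$ large, and $\varepsilon=1/\sigma$. The constants below do not depend on $r_1$, $\sigma$, $j$, $\zeta$ or the unknowns.

The unknowns are complex functions $\rho_j\in L^2(0,\varepsilon)$ with $\|\rho_j\|\le r_j^8$. Let $\rho_j^*$ be obtained by extending $\rho_j$ by zero, mollifying at scale $r_j$, and restricting to $[0,\varepsilon]$. Let $\eta_j\ge0$ be a standard mollifier on $\mathbb R^3$, supported in the ball of radius $r_j$. Define
$$
\rho_{j\alpha}=\big(\operatorname{Re}(\rho_j^*/\beta_{j\alpha})\big)_+,\qquad
W_j=\sum_\alpha\rho_{j\alpha}(u)\,\eta_j(x-y_{j\alpha}),\qquad W=\sum_jW_j .
$$
The choice of phases gives $\sum_\alpha\beta_{j\alpha}\rho_{j\alpha}=\rho_j^*$. Moreover
$$
\|W_j\|_\infty\le Cr_j^{9/2},\qquad\sup_u\|W_j\|_{C^2(\Lambda)}\le Cr_j^{5/2}.
$$
For small $r_1$, then, $0\le W\le1$, and $W$ is continuous on $[0,\varepsilon]$ with values in $C^2(\Lambda)$.

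Let $\phi_j$ be defined like $\phi$, with $W_1+\dots+W_{j-1}$ in place of $W$. Let $\mathcal S_j$ be the slab
$$
\ell/2\le x_1-x_*\le d_j+\ell2^{-j-1}.
$$
We claim that
$$
|\phi_j|+|\nabla\phi_j|+|\partial_u\phi_j|\le C\quad\text{on }\mathcal S_j\times[0,\varepsilon]. \tag{B8}
$$
The reason is that obstacles of small capacity have little effect, however strong they are (compare [9]).

We use the standard interior estimate. If $g$ has zero initial data and solves $\partial_ug=D\Delta g$ in a ball of radius $r\le1$, then at the center
$$
|g|+|\nabla g|+|\partial_ug|\le Cr^{-4}\sup_u\|g\| .
$$
It follows by cutting $g$ off and using the Gaussian kernel, which requires only $\operatorname{Re}D>0$. Applied to $\phi_1-e^{uD\Delta}K$, it gives (B8) for $j=1$ with some constant $C_1$.

Suppose that (B8) holds up to the index $j$ with constant $C_1+1$. Choose a cutoff $\chi_j$ equal to $1$ on the four balls carrying $W_j$ and supported in their doubles. In dimension three we can arrange $\|\chi_j\|_{H^1}\le Cr_j^{1/2}$. The function $(1-\chi_j)\phi_j$ solves the equation for $\phi_{j+1}$ with the source
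$$
D\big[\nabla\cdot(\phi_j\nabla\chi_j)+\nabla\chi_j\cdot\nabla\phi_j\big],
$$
whose $H^{-1}$ norm is at most $Cr_j^{1/2}$. By (A2), $\|\phi_{j+1}-\phi_j\|\le Cr_j^{1/2}$.

The difference $\phi_{j+1}-\phi_j$ solves the free equation within distance $\ell2^{-j-3}$ of $\mathcal S_{j+1}$. So the constant in (B8) increases by at most $C16^jr_j^{1/2}$. For small $r_1$ these increments sum to less than $1$, which proves the claim.

### 4. Exact cancellation

Let $\mathcal H$ be the Hardy space of holomorphic functions $g$ on $\operatorname{Re}\zeta>\sigma$ with
$$
\|g\|_{\mathcal H}^2=\sup_{\sigma'>\sigma}\frac1{2\pi}\int|g(\sigma'+iy)|^2dy<\infty .
$$
Its elements are exactly the Laplace transforms $\hat\rho$ of functions on $(0,\infty)$ with $e^{-\sigma u}\rho\in L^2$, and $\|\hat\rho\|_{\mathcal H}=\|e^{-\sigma u}\rho\|$ [7, Ch. 19]. Since $\sigma\varepsilon=1$, the map $\Pi:\hat\rho\mapsto\rho|_{(0,\varepsilon)}$ from $\mathcal H$ to $L^2(0,\varepsilon)$ has norm less than $3$.

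Define
$$
T_j=\sum_\alpha\int_0^\varepsilon e^{-\zeta u}\rho_{j\alpha}(u)\,\kappa_{j\alpha}(u)\,du,\qquad \kappa_{j\alpha}(u)=(\phi_jb)(y_{j\alpha},u)-\beta_{j\alpha}.
$$
Then define $R_j$ by writing the contribution of $W_j$ to $I(W)$ as
$$
\int_0^\varepsilon e^{-\zeta u}\int_\Lambda W_j\phi\,b\,e^{-\nu(x_1-x_*)}\,dx\,du=e^{-\nu d_j}(\hat\rho_j+T_j)+R_j. \tag{B9}
$$

*Estimate of $T_j$.* Dropping indices, each summand equals
$$
\kappa(0)\,\hat\rho+\int_0^\varepsilon\partial_u\kappa(u)\;\widehat{\rho1_{(u,\varepsilon)}}\;du .
$$
The coefficients are holomorphic in $\zeta$. We have $\kappa(0)\to0$ uniformly as $\sigma\to\infty$, and $|\partial_u\kappa|\le C$ by (B8). Hence $\|T_j\|_{\mathcal H}\le o(1)\,r_j^8$ as $\sigma\to\infty$, uniformly in $j$.

*Estimate of $R_j$.* Three replacements turn the left side of (B9) into $e^{-\nu d_j}(\hat\rho_j+T_j)$. We list their costs, omitting the common factor $|e^{-\nu(d_j-r_j)}|$.

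- Replace $\phi$ by $\phi_j$. Duhamel's formula gives $\|\phi-\phi_j\|\le C|\zeta|r_j^{9/2}$, so the cost is $C|\zeta|r_j^9$.
- Replace each bump by a point mass. By (B8), the cost is $C|\nu|r_j^9$.
- Replace $\widehat{\rho_j^*}$ by $\hat\rho_j$. A translation by at most $r_j$ changes $e^{-\zeta u}1_{(0,\varepsilon)}$ by at most $C|\zeta|r_j^{1/2}$ in $L^2$, so the cost is $C|\zeta|r_j^{17/2}$.

Since $d_j-r_j-d_{j+1}\ge\ell2^{-j-2}$, it follows that
$$
|e^{\nu d_{j+1}}R_j|\le Cr_j^{17/2}\,|\zeta|\,e^{-c2^{-j}|\zeta|^{1/2}} .
$$
Integrating along vertical lines,
$$
\|e^{\nu d_{j+1}}R_j\|_{\mathcal H}\le C8^jr_j^{17/2}=C8^jr_j^{1/4}\,r_{j+1}^8 .
$$
Also $\|e^{\nu d_1}R_0\|_{\mathcal H}\to0$ as $\sigma\to\infty$, by the choice of $\ell$. Taking $r_1$ small and then $\sigma$ large, we therefore have, for all $j\ge1$,
$$
\|T_j\|_{\mathcal H}+\|e^{\nu d_j}R_{j-1}\|_{\mathcal H}\le r_j^8/3. \tag{B10}
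$$

*The fixed point.* Give each ball $\{\|\rho_j\|\le r_j^8\}$ its weak topology. The product of these balls is convex, compact and metrizable. By (B10), the map
$$
(\rho_j)_{j\ge1}\longmapsto\big(-\Pi[T_j+e^{\nu d_j}R_{j-1}]\big)_{j\ge1}
$$
sends this product into itself.

The map is continuous. Indeed, weak convergence of every $\rho_j$ implies uniform convergence of every $\rho_j^*$, and hence of $W$. By Duhamel's formula and the interior estimate, $T_j$ and $R_{j-1}$ then converge at each $\zeta$. A bounded, pointwise convergent sequence in $\mathcal H$ converges weakly, and $\Pi$ preserves weak convergence.

By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. At a fixed point, the functions
$$
Q_j=\hat\rho_j+T_j+e^{\nu d_j}R_{j-1}
$$
satisfy $\Pi Q_j=0$ and $\|Q_j\|_{\mathcal H}\le2r_j^8$. They are thus Laplace transforms of functions supported in $[\varepsilon,\infty)$. The Cauchy–Schwarz inequality gives
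$$
|Q_j|\le Cr_j^8\,e^{-\varepsilon\operatorname{Re}\zeta}\qquad(\operatorname{Re}\zeta\ge\sigma+1).
$$
Summing (B9) and regrouping the absolutely convergent series, we find
$$
R_0+I(W)=\sum_{j\ge1}e^{-\nu d_j}Q_j=O(e^{-\varepsilon\operatorname{Re}\zeta}).
$$
This is (B7), and Lemma B1 is proved. ∎
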